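\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{{\mathbf P}^2}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\bb}{{\mathfrak b}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Generators of fat point ideals in the plane:\\ a proof by initial forms%
\thanks{{\it Mathematics Subject Classification}. Primary 14C20, 13D02; Secondary 14J26, 13A30.\newline
{\it Key words and phrases}. Fat points, minimal generators, exceptional curves, initial forms.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming the SHGH Conjecture, Gimigliano, Harbourne and Id\`a bounded the number of minimal generators of an ideal of general fat points in $\PP$ in each degree beyond $\alpha+1$, where $\alpha$ is the initial degree. They also gave three conditions under which the bound is attained. We give a short proof of these results, in any characteristic. After the negative curves of the base locus are blown down, the number of generators becomes a sum of lengths of explicit modules over regular local rings of dimension two. The bound is obtained by passing to initial forms, and one argument on lifting syzygies gives the three cases of equality.
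\end{abstract}

\section{Introduction}

Fix an algebraically closed field $K$, of any characteristic, and write $R=K[x_0,x_1,x_2]$. Distinct points $P_1,\dots,P_n\in\PP$ and integers $m_i\ge0$ determine a fat point scheme $Z=m_1P_1+\cdots+m_nP_n$. Its ideal $I(Z)\subset R$ is spanned by the forms having multiplicity at least $m_i$ at $P_i$ for every $i$. Let $\alpha(Z)$ be the smallest degree of a nonzero form in $I(Z)$. We are interested in the multiplication maps
\[
\mu_t\colon I(Z)_t\otimes R_1\to I(Z)_{t+1},
\]
since $\dim\cok\mu_t$ is the graded Betti number which counts the minimal generators of degree $t+1$. Throughout, $k_+=\max(k,0)$, and $\binom k2=0$ for all integers $k<2$.

\subsection{The SHGH Conjecture}

Let $p\colon X\to\PP$ be the blow up of the points $P_i$. An \emph{exceptional curve} on $X$ is a smooth rational curve of self-intersection $-1$. The conjecture of Segre, Harbourne, Gimigliano and Hirschowitz predicts the dimensions of the spaces $I(Z)_t$. We take it in Harbourne's form \cite{Ha}, which is the form used in the proof in \cite{GHI}.

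\begin{conj}[SHGH]\label{shgh}
If the points $P_i$ are generic, then the only integral curves of negative self-intersection on $X$ are exceptional curves, and $h^1(X,H)=0$ whenever $H$ is nef and effective.
\end{conj}

\subsection{The Betti Number Bound}

The \emph{splitting type} of an exceptional curve $C\subset X$ is the pair of integers $a\le b$ for which
\[
p^*(\Omega_{\PP}(1))|_C\cong\OO_C(-a)\oplus\OO_C(-b).
\]

Suppose $t>\alpha(Z)$. Among the irreducible factors of the greatest common divisor of $I(Z)_{t-1}$, let $f_1,\dots,f_r$ be those (up to scalars) whose curves have proper transforms $C_1,\dots,C_r$ of negative self-intersection. Put $d_j=\deg f_j$. Let $c_j$, $c_j'$ and $c_j''$ be the exponents of $f_j$ in the greatest common divisors of $I(Z)_{t-1}$, $I(Z)_t$ and $I(Z)_{t+1}$, respectively. For general points the SHGH Conjecture makes each $C_j$ exceptional, and we write $(a_j,b_j)$ for its splitting type.

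\begin{thm}[Gimigliano, Harbourne, Id\`a]\label{main}
Assume the SHGH Conjecture. If $Z$ is supported at general points and $t>\alpha(Z)$, then
\[
\dim\cok\mu_t\le\sum_{j=1}^r\left[d_j(c_j'-c_j'')-\binom{c_j'-c_j''}2+\binom{c_j-c_j'-a_j}2+\binom{c_j-c_j'-b_j}2\right].
\]
Equality holds if every $j$ satisfies at least one of the following:
\begin{description}
\item[(a)] $c_j-c_j'\le a_j+2$;
\item[(b)] $b_j-a_j\le2$;
\item[(c)] $f_j$ has multiplicity $d_j-a_j$ at one of the points $P_i$.
\end{description}
\end{thm}

The inequality is \cite[Theorem 1.2.1]{GHI}. The cases of equality come from \cite[Theorem 3.3]{GHI}, an unconditional statement about arbitrary distinct points, which we also reprove (Theorem \ref{onecurve}). It is conjectured in \cite{GHI} that equality always holds in Theorem \ref{main}. We do not settle that conjecture.

\subsection{The Structure of the Paper}

The idea is to blow down the curves $C_j$. If $C_j$ has degree $d$, then near its image the coordinates $x_0,x_1,x_2$ become three functions of order at least $d$ in two variables. Their terms of degree $d$ are the binary forms which parametrize the plane curve $f_j=0$. The three functions determine the contribution of $C_j$ to $\cok\mu_t$ exactly. If we keep only their terms of degree $d$, the contribution can only grow, and it becomes the $j$th summand in Theorem \ref{main}.

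Section \ref{background} collects the standard material that we need. Section \ref{results} proves the two assertions just made (Propositions \ref{localize} and \ref{count}) and deduces the theorems.

\subsection{Earlier Work}

For $n\le8$ general points the Betti numbers are known \cite{FHH}. The use of splitting types to bound them goes back to Fitchett \cite{F}, as does the observation that disjoint exceptional curves contribute independently to the cokernel. Degree $\alpha(Z)+1$, which Theorem \ref{main} leaves aside, is studied in \cite{GHI2}. A proof over the complex numbers of Nagata's conjecture, a consequence of SHGH, has recently appeared \cite{O,T}. We know of no proof of SHGH itself.

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{GHI}. It removes the fixed part in degree $t$ and evaluates the resulting correction by Riemann--Roch, with further appeals to SHGH. It then reduces to one curve by three applications of Mumford's snake lemma, and applies that lemma again in an induction on the multiplicity of the curve. Case (c) takes a second induction and an exact sequence from \cite{F}. The proof below replaces these steps by Castelnuovo's contraction theorem and a count of binary forms. All four terms of the bound come from a single Hilbert function, and the vanishing predicted by SHGH is used for only one divisor.

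The closest precedent for our approach is in \cite{GHI} itself. For the purpose of machine computation, Section A2.2 of that paper uses a Cremona transformation to describe the multiplication map by a product of ideals. This is essentially Proposition \ref{localize} for one curve with $c_j\le d_j$, although it plays no part in the proofs there. Lemma \ref{fixed} and the Koszul relation used for case (c) also occur in \cite{GHI}. The link between splitting types and the syzygies of a parametrization is well known; see \cite[Section 2.2]{GHI3}, where it is credited to Ascenzi. Lifting syzygies of initial forms is the usual test for a standard basis; see for instance \cite{RV}. None of these results is assumed below.

\section{Background}\label{background}

Unless we say otherwise, the points $P_i$ are only required to be distinct.

\subsection{Preliminaries}

Let $E_i=p^{-1}(P_i)$ and let $L$ be the pullback of a line. The \emph{degree} of a curve $C\subset X$ is $L\cdot C$. We abbreviate $H^k(X,\OO_X(F))$ to $H^k(F)$, and write $\mu_F$ for the multiplication map $H^0(F)\otimes H^0(L)\to H^0(F+L)$. We have $H^0(L)=R_1$, and for $F=tL-\sum m_iE_i$ we have $H^0(F)=I(Z)_t$ and $\mu_F=\mu_t$. The exponent of an irreducible form in the greatest common divisor of $I(Z)_t$ is the multiplicity of the corresponding proper transform in the fixed divisor of $|F|$.

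The following is a case of the Castelnuovo--Mumford lemma \cite[Lecture 14]{M}.

\begin{lem}\label{cm}
If $H$ is effective and $h^1(H)=0$, then $h^1(H+sL)=0$ for all $s\ge0$, and $\mu_{H+L}$ is surjective.
\end{lem}

\begin{proof}
Let $\ell$ be a line $x=0$ missing the points $P_i$, and put $e=H\cdot L\ge0$. The sequences
\[
0\to\OO_X(H+(s-1)L)\xrightarrow{\ x\ }\OO_X(H+sL)\to\OO_\ell(e+s)\to0
\]
give the vanishing, and show that $H^0(H+L)$ maps onto $H^0(\OO_\ell(e+1))$. Every section of $H+2L$ therefore agrees on $\ell$ with an element of $R_1H^0(H+L)$. The difference lies in $xH^0(H+L)$.
\end{proof}

\subsection{The Fixed Curves}

The SHGH Conjecture enters only through the next lemma.

\begin{lem}\label{fixed}
Under the hypotheses of Theorem \ref{main}, put $D=(t-1)L-\sum m_iE_i$ and $H=D-\sum c_jC_j$. Then the $C_j$ are pairwise disjoint exceptional curves, $H$ is effective, $h^1(H)=0$, and $H\cdot C_j=0$ for all $j$.
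\end{lem}

\begin{proof}
For the moment let $\sum c_jC_j$ denote the whole part of the fixed divisor of $|D|$ supported on curves of negative self-intersection, allowing some of them to be among the $E_i$. Then $H$ is the sum of the moving part of $|D|$ and of integral curves of nonnegative self-intersection, so it is nef and effective. By Conjecture \ref{shgh}, $h^1(H)=0$ and each $C_j$ is exceptional. (These two facts pass from generic to general points: for a given class $D$, the fixed divisor, its prime components and the cohomology of $H$ spread out over a dense open set of configurations.)

Let $G$ be either $H$ or $H+C_k$ with $k\ne j$, and consider
\[
0\to\OO_X(G)\to\OO_X(G+C_j)\to\OO_{C_j}(G\cdot C_j-1)\to0.
\]
Both $h^0(G)$ and $h^0(G+C_j)$ equal $h^0(D)$. Hence $h^1(G)=0$ forces $G\cdot C_j\le0$. With $G=H$, which is nef, we get $H\cdot C_j=0$, and then the sequence gives $h^1(H+C_j)=0$, for every $j$. So we may take $G=H+C_k$, and we get $C_k\cdot C_j=0$.

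Finally $D\cdot C_j=-c_j<0\le D\cdot E_i$. Thus no $C_j$ is an $E_i$, and our notation agrees with that of the introduction.
\end{proof}

\subsection{Blowing Down}\label{down}

Let $C_1,\dots,C_r$ be pairwise disjoint exceptional curves of degrees $d_j\ge1$. By Castelnuovo's theorem \cite[V.5.7]{H}, there is a morphism $q\colon X\to Y$ to a smooth projective surface which is the blow up of distinct points $y_1,\dots,y_r$, with $q^{-1}(y_j)=C_j$. Let $\mm_j$ be the maximal ideal of $A_j=\OO_{Y,y_j}$, and \emph{set $\mm_j^e=A_j$ for $e\le0$}.

A divisor $G$ on $X$ is linearly equivalent to $q^*\overline G-\sum e_jC_j$, where $\overline G=q_*G$ and $e_j=G\cdot C_j$. The order of vanishing along $C_j$ of a function in $A_j$ is its $\mm_j$-adic order. So, after trivializing $\OO_Y(\overline G)$ near each $y_j$,
\begin{equation}\label{push}
q_*\OO_X(G)=\{\text{local sections of $\OO_Y(\overline G)$ whose germ at each $y_j$ lies in $\mm_j^{e_j}$}\}.
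\end{equation}
This identification is restriction to the open set on which $q$ is an isomorphism, so it respects products.

Now fix one curve $C=C_j$, of splitting type $(a,b)$, and drop the index $j$. The graded ring $S=\bigoplus_{k\ge0}\mm^k/\mm^{k+1}$ is a polynomial ring in two variables, and $C=\Proj S$. The \emph{initial form} of an element of $A$ of order $k$ is its class in $S_k$. By \eqref{push} with $G=L$, the sections $x_0,x_1,x_2$ have germs $\varphi_0,\varphi_1,\varphi_2\in\mm^d$. Their classes $g_0,g_1,g_2\in S_d$ are the restrictions of $x_0,x_1,x_2$ to $C$. The Euler sequence therefore pulls back to
\[
0\to\OO_C(-a)\oplus\OO_C(-b)\to\OO_C^3\xrightarrow{(g_0,g_1,g_2)}\OO_C(d)\to0.
\]
In particular $a\ge0$ and $a+b=d$. Put $J=(g_0,g_1,g_2)\subset S$. Twisting by $l\ge0$ and taking cohomology, we see that the syzygies of $g_0,g_1,g_2$ form a free $S$-module on two generators, with entries of degrees $a$ and $b$ respectively, and that
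\begin{equation}\label{hilb}
\dim(S/J)_{d+l}=(a-1-l)_++(b-1-l)_+\qquad(l\ge0).
\end{equation}

\renewcommand{\thethm}{\thesection.\arabic{thm}}
\setcounter{thm}{0}

\section{Main Results}\label{results}

We keep the notation of Section \ref{down}. To the curve $C$ and an integer $c\ge1$ we attach the module
\[
Q(C,c)=\mm^{2d-c}/(\bb+\mm^{2d}),\qquad\text{where }\ \bb=(\varphi_0,\varphi_1,\varphi_2)\,\mm^{d-c}.
\]
The cokernel that we want is a direct sum of such modules.

\begin{prop}\label{localize}
Let $N=\sum c_jC_j$ with all $c_j\ge1$. Let $H$ be an effective divisor (possibly $0$) with $h^1(H)=0$ and $H\cdot C_j=0$ for all $j$. Then
\[
\cok\mu_{H+L+N}\cong\bigoplus_jQ(C_j,c_j).
\]
Moreover, for $s\ge1$ the multiplicity of $C_j$ in the fixed divisor of $|H+sL+N|$ is $(c_j-sd_j)_+$.
\end{prop}

\begin{proof}
Trivialize $\overline H$ and $\overline L$ near each $y_j$. By \eqref{push} there is an exact sequence
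\[
0\to q_*\OO_X(H+sL)\to\OO_Y(\overline H+s\overline L)\to\bigoplus_jA_j/\mm_j^{sd_j}\to0.
\]
It is exact on global sections, since $H^1(Y,q_*\OO_X(H+sL))$ injects into $H^1(X,H+sL)$ (Leray), which vanishes by Lemma \ref{cm}. By \eqref{push} again, $H^0(H+sL+N)$ consists of the sections of the middle term with germs in the ideals $\mm_j^{sd_j-c_j}$. Hence
\begin{equation}\label{jets}
V_s:=H^0(H+sL+N)/H^0(H+sL)\ \cong\ \bigoplus_j\mm_j^{sd_j-c_j}/\mm_j^{sd_j}.
\end{equation}

By Lemma \ref{cm}, the image of $\mu_{H+L+N}$ contains $H^0(H+2L)$, so the cokernel is $V_2/R_1V_1$. On the $j$th summand of \eqref{jets}, $x_\nu$ acts as multiplication by its germ $\varphi_\nu$ at $y_j$. This gives the first assertion.

A section of $H+sL+N$ whose germ at $y_j$ has order $k$ vanishes along $C_j$ to order $k-(sd_j-c_j)$. Since $(sd_j-c_j)_+<sd_j$, \eqref{jets} shows that the least $k$ which occurs is $(sd_j-c_j)_+$. This gives the second assertion.
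\end{proof}

What remains is local algebra.

\begin{prop}\label{count}
Put $c'=(c-d)_+$ and $c''=(c-2d)_+$. Then
\[
\dim Q(C,c)\le d(c'-c'')-\binom{c'-c''}2+\binom{c-c'-a}2+\binom{c-c'-b}2.
\]
Equality holds if {\rm(a)} $c-c'\le a+2$, or {\rm(b)} $b-a\le2$, or {\rm(c)} $C\cdot E_i=d-a$ for some $i$.
\end{prop}

\begin{proof}
\emph{The bound.} Put $l_0=(d-c)_+=d-(c-c')$, so that $\bb=(\varphi_0,\varphi_1,\varphi_2)\mm^{l_0}$. Let $B_k$ be the image of $\bb\cap\mm^k$ in $S_k$. The powers of $\mm$ filter $Q(C,c)$ with quotients $S_k/B_k$, for $(2d-c)_+\le k<2d$. In this range $J_k\subset B_k$, because either $k<d$ and $J_k=0$, or $k-d\ge l_0$. So
\begin{equation}\label{ineq}
\dim Q(C,c)\le\sum_{k=(2d-c)_+}^{2d-1}\dim(S/J)_k.
\end{equation}
There are $c'-c''$ terms with $k<d$. They are $d,d-1,\dots$, and add up to $d(c'-c'')-\binom{c'-c''}2$. By \eqref{hilb}, the terms with $k\ge d$ add up to
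\[
\binom{b-l_0}2+\binom{a-l_0}2=\binom{c-c'-a}2+\binom{c-c'-b}2.
\]

\emph{Equality.} Suppose that \eqref{ineq} is strict. Then some $w\in\bb$, of order $k$ say, has its initial form outside $J$. By \eqref{hilb}, $k\le d+b-2$. Write
\[
w=h_0\varphi_0+h_1\varphi_1+h_2\varphi_2,\qquad h_\nu\in\mm^l,
\]
with $l$ as large as possible; thus $l_0\le l\le k-d$. By maximality, the classes $\bar h_\nu\in S_l$ are not all zero. The class of $w$ in $S_{d+l}$ is $\sum\bar h_\nu g_\nu$. This lies in $J$, so it is not the initial form of $w$. Hence it is zero, and $k>d+l$. Thus $(\bar h_0,\bar h_1,\bar h_2)$ is a nonzero syzygy of degree $l$, and
\[
\max(l_0,a)\le l\le b-3.
\]
This is impossible in case (a), which says $l_0\ge b-2$, and in case (b), which says $a\ge b-2$.

In case (c), choose the coordinates so that $x_1$ and $x_2$ vanish at $P_i$. The curve $q(E_i)$ has multiplicity $d-a$ at $y$, and its local equation $\varepsilon$ divides $\varphi_1$ and $\varphi_2$. So
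\[
\psi=(0,\ \varphi_2/\varepsilon,\ -\varphi_1/\varepsilon)
\]
is a relation among the $\varphi_\nu$ with entries in $\mm^a$. Its class $\bar\psi\in S_a^3$ is a syzygy of the $g_\nu$. It is nonzero, since $g_1=g_2=0$ would mean $p(C)=P_i$. As $a\le l<b$, every syzygy of degree $l$ is a multiple of $\bar\psi$. We can therefore find $\rho\in\mm^{l-a}$ such that $(h_0,h_1,h_2)-\rho\psi$ has entries in $\mm^{l+1}$. This triple still represents $w$, contrary to the choice of $l$.
\end{proof}

Taking a single curve and $H=0$, we recover the unconditional result of \cite{GHI}.

\begin{thm}[{\cite[Theorem 3.3]{GHI}}]\label{onecurve}
Let $X$ be the blow up of $\PP$ at any distinct points. Let $C\subset X$ be an exceptional curve of degree $d$ and splitting type $(a,b)$, and let $m=\max_iC\cdot E_i$. For $0\le c\le d$,
\[
\dim\cok\mu_{L+cC}\le\binom{c-a}2+\binom{c-b}2,
\]
and equality holds if $c\le a+2$, or $b-a\le2$, or $a=d-m$.
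\end{thm}

\begin{proof}
For $c=0$ both sides vanish. Otherwise $d\ge c\ge1$. Since $h^1(\OO_X)=0$, Proposition \ref{localize} gives $\cok\mu_{L+cC}\cong Q(C,c)$. Apply Proposition \ref{count}, in which $c'=c''=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{fixed}, we have $(t-1)L-\sum m_iE_i=H+N$, with $H$ and $N=\sum c_jC_j$ as in Proposition \ref{localize}. That proposition gives
\[
\cok\mu_t\cong\bigoplus_jQ(C_j,c_j),\qquad c_j'=(c_j-d_j)_+,\qquad c_j''=(c_j-2d_j)_+.
\]
Apply Proposition \ref{count} to each summand, noting that $C_j\cdot E_i$ is the multiplicity of $f_j$ at $P_i$.
\end{proof}

\begin{remark}
The generality of the points and the SHGH Conjecture were needed only for the two facts obtained in the first paragraph of the proof of Lemma \ref{fixed}: the fixed curves of $|D|$ of negative self-intersection are exceptional, and $h^1(H)=0$. Theorem \ref{main} thus holds for any distinct points and any $t>\alpha(Z)$ for which these two facts are true. This makes precise the comment in \cite{GHI} that the conjecture is required only for the scheme at hand.
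\end{remark}

\end{document}
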